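\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Olog}{\mathcal{O}^{\log}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
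\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[The blob algebra and logarithmic Virasoro modules]
{On the blob algebra and the logarithmic representations of the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the correspondence between the blob algebra and the Virasoro
algebra is an equivalence of categories. For every central charge outside a
countable subset of $[25,\infty)$, each block of logarithmic Virasoro modules
is equivalent to a block for the tower of blob algebras with formally deformed
boundary parameter, and Verma modules correspond to cell modules. We deduce
that there are at most six such blocks up to equivalence, and we describe the
blocks of the minimal model weights by a quiver with relations. We also
classify the corresponding blocks of the ordinary category $\cO$, which fall
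into infinitely many equivalence classes.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{blob algebra} $b_n$ of Martin and Saleur \cite{MS} is the
Temperley--Lieb algebra with one boundary, as the symplectic blob algebra
$b_n^x$ is the Temperley--Lieb algebra with two. It has generators
$e,e_1,\dots,e_{n-1}$ and relations
\begin{equation}\label{eq:blob}
e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad
e^2=\delta_Le,\qquad e_1ee_1=\kappa_Le_1,
\end{equation}
with non-adjacent generators commuting. It has a basis of $\binom{2n}{n}$
decorated diagrams.

The two algebras have been studied by the same method, in \cite{CGM} for $b_n$
and by Green, Martin and Parker \cite{GMP} and King, Martin and Parker
\cite{KMP} for $b_n^x$. (See \cite{BDDMP} for a recent graded approach.) One
chooses parameters in which the Gram determinants factorise, constructs
homomorphisms between cell modules where the factors vanish, and reads off the
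blocks. The answer resembles the alcove geometry of Lie theory. This raises two
questions. How much of the module category do these determinants and
homomorphisms determine? And is there a Lie algebra whose representations
account for the geometry?

For $b_n$ there is a long-standing candidate, the Virasoro algebra. Its
generators are expected to arise from the $e_i$ in the scaling limit \cite{KS},
with the cell modules of $b_n$ becoming Verma modules \cite{JS,GJSV}.
Gainutdinov, Jacobsen, Saleur and Vasseur \cite{GJSV} proposed that this
correspondence extends to general indecomposable modules. They used it to
predict \emph{logarithmic} Virasoro modules, on which $L_0$ has Jordan cells,
with cells of every size. Direct work on the Virasoro side has classified the
staggered modules, which have cells of size two \cite{Ro,KR}, and has described
projective modules of finite length at special central charges \cite{MY}.

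In this paper we answer both questions for the blob algebra. Our main result,
Theorem~\ref{thm:main}, says that the correspondence is an equivalence of
categories. Every block of logarithmic Virasoro modules is equivalent to a block
of modules for the tower of blob algebras, provided that the boundary parameter
is allowed to vary infinitesimally. Cell modules go to Verma modules, and the
full twist goes, up to a normalising factor, to $e^{2\pi\ii L_0}$. This holds
for all blocks, singular or not, and for all central charges $c$ outside a
countable subset of $[25,\infty)$. In particular it holds for all $c\le1$.

Several facts about the Virasoro algebra follow. There are at most six
logarithmic blocks up to equivalence (Theorem~\ref{thm:six}). A logarithmic
module in the block of a minimal model weight is the same thing as a
representation of one explicit quiver with relations
(Theorem~\ref{thm:quiver}). The projective blob modules give Virasoro modules
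with Jordan cells of every size, as predicted in \cite{GJSV}
(Theorem~\ref{thm:jordan}). Finally, the logarithms are essential. If $L_0$ is
required to be diagonalisable, as in the category $\cO$ studied in \cite{BNW},
then these blocks are not equivalent to their blob counterparts. In general they
are not even equivalent to each other, although they have the same decomposition
matrix (Theorem~\ref{thm:ordinary}).

The idea of deforming a category and describing it by congruences along a graph
comes from Soergel \cite{So}, Andersen, Jantzen and Soergel \cite{AJS}, and
Fiebig \cite{Fi}; see also \cite{GKM}. In those works the categories compared
are linear over one deformation ring. Here one side is deformed by $L_0$ and the
other by the boundary parameter, and the equivalence does not match these two
deformations. We therefore give an argument that needs no common ring of this
kind. The closest earlier results known to us are the following. Dhillon and
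Raskin \cite{DR} realise regular blocks for affine $\mathcal W$-algebras, of
which the Virasoro algebra is the first example, by Whittaker $D$-modules.
Regular blocks of blob algebras are related to Soergel bimodules in
\cite{LP,BCH}. Together these suggest a geometric route to the regular case of
Theorem~\ref{thm:main}. We have not seen it carried out, and we use none of
these results.

We proceed as follows. Section~\ref{sect:review} recalls the two algebras and the
published results that we need. In section~\ref{sect:params} we parametrise both
sides so that the zeros of their Gram determinants agree. In
section~\ref{sect:organ} we show that Gram determinants and cell module
homomorphisms determine a multiplicity free category completely.
Section~\ref{sect:main} contains the equivalence, and section~\ref{sect:blocks}
its consequences for blocks. Two calculations are deferred to an appendix.

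\section{Review of the blob algebra and the Virasoro algebra}\label{sect:review}

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$. Fix $t\in\C^\times$, and put $R=\C[[\tau]]$ and
$\bt=t+\tau$. All categories and functors are $\C$-linear. A \emph{module} for a
category $\cC$ is a covariant functor from $\cC$ to vector spaces, and $\cC\md$
is the category of modules with finite dimensional values. If the objects of
$\cC$ are the elements of $\N$, then $J_k$ denotes the ideal spanned by the
morphisms that factor through an object $\le k$.

\subsection{Affine diagrams and cell modules}
It is convenient to obtain all the $b_n$ at once from diagrams on a cylinder.
Let $S$ be a commutative $\C$-algebra with a unit $v$, and put $q=v^2$ and
$\delta=-q-q^{-1}$. The affine Temperley--Lieb category $\cT_S$ has objects
$n\in\N$. The space $\cT_S(n,n')$ has as basis the non-crossing diagrams on a
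cylinder with $n$ points on one end and $n'$ on the other. Contractible loops are
replaced by $\delta$, and non-contractible loops are kept. We write $\Omega$ for
the rotation by one step.

For $\omega\in S^\times$ the \emph{cell module} $W_{k,\omega}$ is a quotient of
$\cT_S(k,-)/J_{k-1}$. If $k>0$ we identify precomposition by $\Omega$ with
$\omega$. If $k=0$ we identify a non-contractible loop with
$\omega+\omega^{-1}$. Thus $W_{k,\omega}(n)$ is free of rank
$w_k(n)=\binom{n}{(n-k)/2}$, which is zero unless $n-k\in2\N$. Composition pairs
it with the analogous space of diagrams from $n$ to $k$, and this defines its
Gram determinant.

\begin{thm}[{Graham and Lehrer \cite[\S\S3--5]{GL}}]\label{thm:GL}
\begin{enumerate}
\item[(i)] Suppose that $k'-k$ is even and positive, and that for one choice of
sign
\begin{equation}\label{eq:GL}
\omega^2=q^{\pm k'},\qquad \omega'=\omega\, q^{\mp(k'-k)/2}.
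\end{equation}
Then there is an injective homomorphism $W_{k',\omega'}\to W_{k,\omega}$. It is
given by a formula that commutes with change of the ring $S$.
\item[(ii)] Up to a unit, the Gram determinant of $W_{k,\omega}(n)$ is
\[
\prod_{k'=k+2,\,k+4,\dots}\big(\omega^2+\omega^{-2}-q^{k'}-q^{-k'}\big)^{w_{k'}(n)}.
\]
\item[(iii)] Let $S=\C$, and exclude the case $k=\delta=\omega+\omega^{-1}=0$.
The simple head of $W_{k',\omega'}$ occurs once in $W_{k,\omega}$ if
$(k',\omega')$ is reached from $(k,\omega)$ by a (possibly empty) sequence of
steps \eqref{eq:GL}. Otherwise it does not occur. Here $(0,\omega)$ and
$(0,\omega^{-1})$ are identified.
\end{enumerate}
\end{thm}

We allow crossings in diagrams, and resolve them by Kauffman's rule
$v\cdot1+v^{-1}e_i$. Let $Y$ be the loop that goes round the cylinder behind all
the strands. Both $Y$ and the full twist $\Omega^n$ commute with every morphism.
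For the appropriate choice of the direction of $\Omega$, they act on
$W_{k,\omega}$ by
\begin{equation}\label{eq:central}
Y=\omega v^{-k}+\omega^{-1}v^{k},\qquad \Omega^n=\omega^k .
\end{equation}
Indeed it suffices to check this for $n=k$, and if $k>0$ then only two
resolutions of $Y$ have $k$ propagating lines.

\subsection{The blob category}
Fix $\lambda\in\C$ that is not a non-zero integer, and put $\bl=\lambda+\eps$.
Let
\[
A=\begin{cases}R[[\eps]]&\text{if }\lambda\ne0,\\
R[[\eps^2]]&\text{if }\lambda=0,\end{cases}
\qquad v=e^{\pi\ii\bt/2},\qquad Q=e^{\pi\ii\bl}.
\]
In both cases $Q+Q^{-1}$ lies in $A$.

\begin{defn}
The \emph{deformed blob category} is $\cB=\cT_A/(Y-Q-Q^{-1})$. The \emph{blob
category} $\cB_0$ is its quotient by the maximal ideal of $A$.
\end{defn}

\begin{lem}\label{lem:layers}
Put $A^{(k)}=\cB(k,k)/J_{k-1}$. Then $\cB(k,n)/J_{k-1}$ and $\cB(n,k)/J_{k-1}$
are free of rank $w_k(n)$ over $A^{(k)}$, and composition identifies
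$J_k/J_{k-1}$ with $\cB(k,-)/J_{k-1}\otimes_{A^{(k)}}\cB(-,k)/J_{k-1}$. We have
$A^{(0)}=A$, and for $k>0$
\[
A^{(k)}=\begin{cases}
A\times A,\text{ with }\Omega=(Qv^k,Q^{-1}v^k),&\text{if }\lambda\ne0,\\
R[[\eps]],\text{ with }\Omega=Qv^k,&\text{if }\lambda=0.\end{cases}
\]
\end{lem}
\begin{proof}
Cutting a diagram across its propagating lines proves the first assertion for
$\cT_A$, with $A^{(k)}$ replaced by $A[\Omega^{\pm1}]$ if $k>0$ and by $A[Y]$ if
$k=0$. The element $Y-Q-Q^{-1}$ is not a zero divisor in any of these rings.
Hence the layers $J_k/J_{k-1}$ of $\cB$ are those of $\cT_A$ modulo this element.
For $k>0$ it is a unit multiple of $(\Omega-Qv^k)(\Omega-Q^{-1}v^k)$. If
$\lambda\ne0$ the two roots differ by a unit. If $\lambda=0$ then $1$ and $Qv^k$
form an $A$-basis of $R[[\eps]]$.
\end{proof}

The next result, which explains the name, goes back to \cite{MS}; see also
\cite{GL2}. We include the proof in order to fix the parameters.

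\begin{prop}\label{prop:isblob}
After extension of scalars to $R[[\eps]]$, the algebra $\cB(n,n)$ is the blob
algebra with
\[
\delta=-2\cos\pi\bt,\qquad\delta_L=\sin\pi\bl,\qquad\kappa_L=-\sin\pi(\bl-\bt).
\]
\end{prop}
\begin{proof}
Let $X$ be the tangle in which the first strand travels once round the cylinder,
in the direction of $\Omega$ and behind the other strands. It commutes with
$e_i$ for $i\ge2$. Since $\Omega$ is a product of $X$ and $n-1$ crossings,
$X^{\pm1}$ and the $e_i$ generate the algebra. Resolving the crossing of $Y$ with
the first strand gives $Y=v^{-1}X+vX^{-1}$, and removing a kink gives
$e_1Xe_1=-v^3Ye_1$. So $e=(Q-v^{-1}X)/2\ii$ satisfies \eqref{eq:blob}, and $b_n$
maps onto $\cB(n,n)$. By Lemma~\ref{lem:layers} both are free of rank
$\binom{2n}n$.
\end{proof}

From now on $b_n$ means $\cB_0(n,n)$. If $t\notin\Z$, then putting $\lambda=-tw$
and dividing $e$ by $\sin\pi t$ gives the parameters $(-[2],-[w],[w+1])$ of
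\cite{CGM,GMP}. For $m\in\Z$ we write
\[
\Delta_m=W_{|m|,\omega},\qquad\text{where }\omega=Qv^m\text{ if }m\ge0
\text{ and }\omega=(Qv^m)^{-1}\text{ if }m<0,
\]
and we write $W_m$ for the specialisation of $\Delta_m$ at $\tau=\eps=0$. The
$W_m(n)$ are the cell modules of $b_n$. When $\lambda=0$ we use only $m\ge0$, and
we take $\Delta_0$ over $A$.

\subsection{Logarithmic Virasoro modules}
The Virasoro algebra at central charge $c$ has generators $L_m$, for $m\in\Z$,
with $[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}$. We put
\[
c=c(t)=13-6t-6t^{-1},\qquad h(t,\lambda)=\frac{\lambda^2-(t-1)^2}{4t},\qquad
h_{r,s}(t)=h(t,rt-s).
\]
Let $\Olog$ be the category of modules of central charge $c$ that are direct
sums of finite dimensional \emph{generalised} eigenspaces of $L_0$, with
eigenvalues in a finite union of sets $h+\N$. The modules on which $L_0$ is
diagonalisable form the ordinary category $\cO$. We write $M(h)$ for the Verma
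module and $L(h)$ for its simple head.

Let $\preceq$ be the partial order on $\C$ generated by
$h_{r,s}(t)\prec h_{r,s}(t)+rs$, for integers $r,s\ge1$. If $\Gamma$ is a
connected component of this order, the \emph{block} $\Olog_\Gamma$ consists of
the modules whose simple subquotients are of the form $L(h)$ with $h\in\Gamma$.

\begin{thm}[{Kac, Feigin and Fuchs; see \cite{FF} and \cite[Chapters 4--6]{IK}}]
\label{thm:FF}
\begin{enumerate}
\item[(i)] As a function of $t$ and $h$, the Gram determinant of $M(h)$ at level
$n$ is a non-zero constant times
$\prod_{r,s\ge1}(h-h_{r,s}(t))^{\mathsf p(n-rs)}$, where $\mathsf p$ is the
partition function.
\item[(ii)] $[M(h):L(h')]$ is $1$ if $h\preceq h'$ and is $0$ otherwise.
\item[(iii)] Two weights in one component have a common upper bound.
\end{enumerate}
\end{thm}

\section{A good parametrisation for both algebras}\label{sect:params}

\subsection{Linkage graphs}
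On each side a standard module depends on two formal parameters, and its Gram
determinant vanishes along certain curves. We record these curves in a graph.

\begin{defn}
A \emph{linkage graph} is a directed graph without oriented cycles, possibly
with multiple arrows, together with the following data. Each vertex $x$ has an
$R$-algebra $A_x$, which is a power series ring in one variable over $R$. Each
arrow $E\colon x\to x'$ has two $R$-algebra maps $\rho_E\colon A_x\to R$ and
$\rho'_E\colon A_{x'}\to R$. We require that different arrows out of $x$ have
different maps $\rho_E$.
\end{defn}

We write $x\preceq y$ if there is a directed path from $x$ to $y$, and $\alpha_E$
for a generator of $\ker\rho_E$. For fixed $x$ the $\alpha_E$ are pairwise
non-associate primes in the unique factorisation domain $A_x$.

The \emph{Virasoro graph} has vertices $h\in\C$, with $A_h=R[[\eta]]$. For each
pair $r,s\ge1$ it has an arrow from $h_{r,s}(t)$ to $h_{r,s}(t)+rs$, for which
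both maps send $\eta$ to $h_{r,s}(\bt)-h_{r,s}(t)$.

For $\lambda\ne0$ the \emph{blob graph} has vertices $m\in\Z$, with
$A_m=R[[\eps]]$. Call an integer $j$ a \emph{wall} if $\lambda+tj\in\Z$. There is
an arrow $m\to m'$ whenever $|m'|>|m|$ and $j=(m+m')/2$ is a wall, and both its
maps send $\eps$ to $-j\tau$. For $\lambda=0$ this recipe gives a graph with an
involution $(m,\eps)\mapsto(-m,-\eps)$, and the blob graph is the quotient. Its
vertices are the $m\ge0$, its arrows are the orbits of arrows, and
$A_0=R[[\eps^2]]$.

\subsection{Comparison of the two graphs}
Since $c(t)=c(t^{-1})$, we may assume that
\begin{equation}\label{eq:t}
t\notin\Q\quad\text{or}\quad 0<t\le1,
\end{equation}
unless $t$ is a negative rational number. The central charges so excluded form a
countable subset of $[25,\infty)$. We assume \eqref{eq:t} from now on, except in
\S\ref{ss:vir}.

\begin{defn}
The parameter $\lambda$ is \emph{admissible} if $\sgn(\lambda+tj)=\sgn(j)$ for
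every wall $j$, where $\sgn(0)=0$.
\end{defn}

An admissible $\lambda$ is not a non-zero integer, so $\cB$ is defined.

\begin{lem}\label{lem:adm}
Every coset of $t\Z$ in $\C$ contains an admissible $\lambda$.
\end{lem}
\begin{proof}
If the coset contains $0$, take $\lambda=0$. If it contains no integer, take any
element. In the remaining case, if $t\notin\Q$ the coset contains exactly one
integer $s$, and we take $\lambda=s-t\sgn(s)$. If $0<t\le1$ the coset is real,
and we take $0<\lambda<t$.
\end{proof}

\begin{prop}\label{prop:graphs}
Let $\lambda$ be admissible, and put $h_m=h(t,\lambda+tm)$. The map
$m\mapsto h_m$, together with the substitutions
\begin{equation}\label{eq:subst}
h_m+\eta=h(\bt,\bl+\bt m),
\end{equation}
identifies the part of the blob graph on which $m$ has a given parity with a
union of components of the Virasoro graph. Every component of the Virasoro graph
arises for some admissible $\lambda$.
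\end{prop}
\begin{proof}
If $j=(m+m')/2$ is an integer then
\begin{equation}\label{eq:diff}
h_{m'}-h_m=\tfrac12(m'-m)(\lambda+tj).
\end{equation}
By admissibility $\lambda+tj=0$ only when $\lambda=j=0$. Hence $m\mapsto h_m$ is
injective on the vertices of one parity. Modulo $\tau$, the coefficient of $\eps$
in \eqref{eq:subst} is $(\lambda+tm)/2t$. This vanishes only when $\lambda=m=0$,
and then the coefficient of $\eps^2$ is $1/4t$. So \eqref{eq:subst} always
defines an isomorphism $A_{h_m}\cong A_m$.

Since $h_{r,s}=h_{-r,-s}$, the arrows out of $h_m$ correspond to the pairs
$(r,s)\in\Z^2$ with $rs>0$ and $rt-s=\lambda+tm$. When $\lambda=m=0$ these pairs
are taken up to sign. Put $m'=2j-m$, where $j=m-r$. The equation says that $j$ is
a wall and $s=-(\lambda+tj)$. By admissibility, $rs>0$ if and only if $rj<0$, and
this means $|m'|>|m|$. By \eqref{eq:diff} the arrow ends at $h_m+rs=h_{m'}$.
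Setting $\eps=-j\tau$ gives
\[
\bl+\bt m=r\bt-s,\qquad \bl+\bt m'=-r\bt-s .
\]
The two deformed weights in \eqref{eq:subst} therefore become $h_{r,s}(\bt)$ and
$h_{r,s}(\bt)+rs$, so the maps $\rho_E$ and $\rho'_E$ agree.

If an arrow $(r,s)$ ends at $h_m$, then $\lambda+tm=\pm(rt+s)$, and the arrow
starts at $h_{m\mp2r}$. So the image is a union of components. The last assertion
follows from Lemma~\ref{lem:adm}.
\end{proof}

\section{Organisational tools: recovering a category from its linkage graph}
\label{sect:organ}

\subsection{Triangular categories}
We use the following variant of an affine cellular algebra \cite{KX}. In this
section $A$ is any power series ring in one variable over $R$.

\begin{defn}
Let $\cC$ be an $A$-linear category with objects $\N$, whose morphism spaces are
finitely generated over $A$. We call $\cC$ \emph{triangular} if, for each $k$:
\begin{enumerate}
\item[(i)] $A^{(k)}=\cC(k,k)/J_{k-1}$ is a finite product of power series rings
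in one variable over $R$;
\item[(ii)] $\cC(k,n)/J_{k-1}$ and $\cC(n,k)/J_{k-1}$ are free of equal rank over
$A^{(k)}$, and composition identifies $J_k/J_{k-1}$ with
$\cC(k,-)/J_{k-1}\otimes_{A^{(k)}}\cC(-,k)/J_{k-1}$.
\end{enumerate}
\end{defn}

We index the factors $A_x$ of all the $A^{(k)}$ by a set $\Lambda$ of
\emph{weights}, and call $k$ the \emph{degree} of $x$. Fix a total order $<$ on
$\Lambda$ along which the degree weakly increases. The idempotent of $A_x$ cuts
out a \emph{standard module} $\Delta_x$ from $\cC(k,-)/J_{k-1}$, and a
contravariant functor $\Delta^x$ from $\cC(-,k)/J_{k-1}$. Composition gives
pairings $\Delta^x(n)\times\Delta_x(n)\to A_x$. The ideals $J_k$ refine to a
chain of ideals $J_x$ with
\[
J_x/J_{<x}=\Delta_x\otimes_{A_x}\Delta^x .
\]
The ideal $J_{<x}$ kills $\Delta_x$, and $a\otimes b$ acts on it by
$a'\mapsto\langle b,a'\rangle a$. Let $\mathfrak m_x$ be the maximal ideal of
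$A_x$, and put $\bD_x=\Delta_x/\mathfrak m_x\Delta_x$.

\begin{lem}\label{lem:simples}
The module $\bD_x$ has a simple head $D_x$, and is generated by any vector with
non-zero image in $D_x$. The $D_x$ are the simple objects of $\cC\md$, without
repetition.
\end{lem}
\begin{proof}
The pairing is non-zero modulo $\mathfrak m_x$ on the object $k$. A vector outside
its radical generates $\bD_x$, by the formula for the action of $a\otimes b$.
This proves the first assertion. Now let $D$ be simple, and let $x$ be least with
$J_xD\ne0$. A power of the ideal $\mathfrak m_x\Delta_x\otimes\Delta^x$ of
$\cC/J_{<x}$ lies in the ideal generated by the maximal ideal of $A$. So this
ideal kills $D$. For suitable $b$ and a suitable vector $l$ of $D$, the map
$a\mapsto(a\otimes b)l$ is then a non-zero homomorphism $\bD_x\to D$. Conversely
$x$ is the least weight with $J_xD_x\ne0$.
\end{proof}

The endomorphism algebras of $\cC$ are finite over a complete local ring. So after
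adjoining direct sums and summands, which does not change $\cC\md$, every object
is a finite sum of indecomposable objects $P_y$, for $y\in\Lambda$. They satisfy
$\dim M(P_y)=[M:D_y]$.

\subsection{The reconstruction theorem}

\begin{defn}
Take a linkage graph in which each vertex has finitely many predecessors for
$\preceq$. The category $\cG$ has the vertices as objects. A morphism in
$\cG(y,z)$ is a family $f=(f_x)$, with $f_x\in A_x$, such that
\begin{enumerate}
\item[(i)] $f_x=0$ unless $x\preceq y$ and $x\preceq z$;
\item[(ii)] $\rho_E(f_x)=\rho'_E(f_{x'})$ for every arrow $E\colon x\to x'$ with
$x'\preceq y$.
\end{enumerate}
Composition is the componentwise product.
\end{defn}

For $x\preceq y$, let $\alpha_{xy}$ be the product of the $\alpha_E$ over all
arrows $E\colon x\to x'$ with $x'\preceq y$.

\begin{thm}\label{thm:recon}
Let $\cC$ be triangular. Suppose that $\Lambda$, with its rings $A_x$, is the
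vertex set of a linkage graph whose arrows raise the degree, and that the
following conditions hold.
\begin{enumerate}
\item[(H1)] For each arrow $E\colon x\to x'$ there is a homomorphism
$\theta_E\colon\Delta_{x'}\otimes_{\rho'_E}R\to\Delta_x\otimes_{\rho_E}R$ that is
injective modulo $\tau$.
\item[(H2)] Up to a unit, the Gram determinant of $\Delta_x(n)$ is
$\prod_{E\colon x\to x'}\alpha_E^{\rank\Delta_{x'}(n)}$.
\item[(H3)] $[\bD_x:D_y]$ is $1$ if $x\preceq y$ and is $0$ otherwise.
\item[(H4)] Two weights in one component have a common upper bound.
\end{enumerate}
Then the full subcategory on the $P_y$ is isomorphic to $\cG$ as an $R$-linear
category. Under this isomorphism $\Delta_x(P_y)=A_x$ for $x\preceq y$, and $f$
acts on $\Delta_x$ by $f_x$. Moreover, for $x\preceq y,z$ we have
\begin{equation}\label{eq:layer}
\{f_x\mid f\in\cG(y,z),\ f_{x'}=0\text{ for all }x'>x\}=\alpha_{xy}A_x .
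\end{equation}
\end{thm}

We divide the proof into two lemmas and a comparison of determinants. By (H3),
$\Delta_x(P_y)$ is free of rank one over $A_x$ if $x\preceq y$, and is zero
otherwise. The same holds for $\Delta^x(P_y)$, because the Gram determinants are
non-zero. Hence the layer $J_x/J_{<x}$ of $\cC(P_y,P_z)$ is free of rank one over
$A_x$ if $x\preceq y,z$, and is zero otherwise. In particular there are no
morphisms between different components, and we may treat one component at a time.

\begin{lem}\label{lem:gens}
There are generators $g_{xy}$ of the modules $\Delta_x(P_y)$, for $x\preceq y$,
and units $c_E\in R$, such that $\theta_E(g_{x'y})=c_Eg_{xy}$ for every arrow
$E\colon x\to x'$ and every $y\succeq x'$.
\end{lem}
\begin{proof}
Let $y\preceq z$. By Lemma~\ref{lem:simples} there is a morphism
$\phi\colon P_y\to P_z$ that acts non-trivially on $\bD_y$. If $x\preceq y$ then
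$\bD_y$ embeds in $\bD_x$ by (H1), so $\phi$ acts non-trivially on $\bD_x$. By
Nakayama's lemma, $\Delta_x(\phi)$ is an isomorphism for all $x\preceq y$. Call
such a $\phi$ good.

By (H4) the component has a cofinal chain $y_1\preceq y_2\preceq\cdots$. Choose
good morphisms $P_{y_i}\to P_{y_{i+1}}$. For each $x$, choose generators of the
non-zero modules $\Delta_x(P_{y_i})$ that correspond under these morphisms. For
each $y$ outside the chain, choose an index $i$ and a good morphism
$P_y\to P_{y_i}$, and let $g_{xy}$ be the preimage of the chosen generator. By
(H1), $\theta_E(g_{x'y})$ is a unit times $g_{xy}$. This unit does not depend on
$y$, since $\theta_E$ commutes with the chosen morphisms.
\end{proof}

For $\psi\in\cC(P_y,P_z)$, define $f_x$ by $\psi g_{xy}=f_xg_{xz}$ if
$x\preceq y,z$, and by $f_x=0$ otherwise.

\begin{lem}\label{lem:functor}
The map $\psi\mapsto f$ is an $R$-linear functor to $\cG$.
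\end{lem}
\begin{proof}
It clearly respects composition. Let $E\colon x\to x'$ be an arrow with
$x'\preceq y$, and consider the equation
$\psi\theta_E(g_{x'y})=\theta_E(\psi g_{x'y})$. If $x'\preceq z$ it gives
$c_E\rho_E(f_x)=c_E\rho'_E(f_{x'})$. Otherwise its right hand side is zero, so
$\rho_E(f_x)=0=\rho'_E(f_{x'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Filter $\cG(y,z)$ by the subspaces $\cG_x$ on which $f_{x'}=0$ for all $x'>x$. The
functor of Lemma~\ref{lem:functor} takes $J_x$ into $\cG_x$. Both $x$th layers
vanish unless $x\preceq y,z$, so assume this. Then $f\mapsto f_x$ embeds
$\cG_x/\cG_{<x}$ in $A_x$. Its image lies in $\alpha_{xy}A_x$, by condition (ii)
in the definition of $\cG$.

Let $\gamma_{xy}\ne0$ be the pairing of a generator of $\Delta^x(P_y)$ with
$g_{xy}$. The map $\psi\mapsto f_x$ takes the layer $J_x/J_{<x}$ of
$\cC(P_y,P_z)$ bijectively onto $\gamma_{xy}A_x$. Hence $\alpha_{xy}$ divides
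$\gamma_{xy}$.

Now decompose an object as $n\cong\bigoplus_yP_y^{\,n_y}$. The Gram matrix of
$\Delta_x(n)$ becomes diagonal, and $\rank\Delta_{x'}(n)=\sum_{y\succeq x'}n_y$.
So by (H2) we have, up to units,
\[
\prod_{y\succeq x}\gamma_{xy}^{\,n_y}
=\prod_{E\colon x\to x'}\ \prod_{y\succeq x'}\alpha_E^{\,n_y}
=\prod_{y\succeq x}\alpha_{xy}^{\,n_y}.
\]
Every $P_y$ occurs in some $n$, so $\gamma_{xy}$ is a unit times $\alpha_{xy}$.
The functor is therefore bijective on each layer, and \eqref{eq:layer} holds. As
the filtrations are finite, the functor is an isomorphism.
\end{proof}

The category $\cG$ is defined without reference to the ring $A$. This is what
allows us to compare two categories that are deformed in different ways.

\section{The equivalence between blob modules and Virasoro modules}
\label{sect:main}

\subsection{The Virasoro side}\label{ss:vir}
In this subsection $t\in\C^\times$ is arbitrary. Fix $h_*\in\C$. A \emph{deformed
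module} is an $R[[\eta]]$-module $M=\bigoplus_{n\in\N}M_n$ with an
$R[[\eta]]$-linear Virasoro action of central charge $c(\bt)$, such that
$L_kM_n\subseteq M_{n-k}$ and $L_0$ acts on $M_n$ by $h_*+n+\eta$.

Let $\cV(n,n')$ be the space of operators $M_n\to M_{n'}$ that are natural in $M$.
Deformed modules are then the same as $\cV$-modules. The modules in $\Olog$ with
eigenvalues in $h_*+\N$ are exactly the objects of $(\cV/\tau)\md$. Here $\eta$
acts as the nilpotent part of $L_0$, which commutes with every $L_k$.

\begin{prop}\label{prop:vir}
The category $\cV$ is triangular. It satisfies (H1)--(H4) for the part of the
Virasoro graph with vertices $h_*+\N$, and $\bD_h=M(h)$.
\end{prop}
\begin{proof}
Let $U^+$ be the enveloping algebra of the span of the $L_k$ with $k>0$. The
functor $M\mapsto M_n$ is represented by the module induced from the quotient of
$R[[\eta]]\otimes U^+$ by its part of degree greater than $n$. By the
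Poincar\'e--Birkhoff--Witt theorem, $\cV(n,n')$ therefore has as basis the ordered
monomials $L_{-I}L_K$, where $I$ and $K$ are partitions with
$n-|K|=n'-|I|\ge0$.

Such a monomial factors through $n-|K|$. Conversely, a monomial that starts at $k$
lies in $J_{k-1}$ unless $K$ is empty, and one that ends at $k$ lies in $J_{k-1}$
unless $I$ is empty. By induction, $J_k$ is spanned by the monomials with
$n-|K|\le k$. So $\cV$ is triangular with $A^{(k)}=R[[\eta]]$. Its standard
modules are the Verma modules of weight $h_*+k+\eta$, with their usual
contravariant forms. Thus (H2), (H3) and (H4) are the three parts of
Theorem~\ref{thm:FF}.

For (H1), consider the Verma module of weight $h_{r,s}(\bt)$ over $R$. The series
$h_{r,s}(\bt)$ are distinct for distinct pairs $r,s\ge1$, so its Gram determinant
first vanishes at level $rs$. A vector in the radical at that level is singular,
and we may scale it to be non-zero modulo $\tau$. It defines $\theta_E$, and a
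non-zero homomorphism of Verma modules is injective.
\end{proof}

\subsection{The blob side}

\begin{prop}\label{prop:blobside}
Let $\lambda$ be admissible. Then $\cB$ is triangular, with standard modules
$\Delta_m$, and it satisfies (H1)--(H4) for the blob graph.
\end{prop}
\begin{proof}
The first assertion is Lemma~\ref{lem:layers}. Let $m\equiv m'\pmod2$ and
$|m'|>|m|$, and put $j=(m+m')/2$. Write $\Delta_m=W_{k,\omega}$ and
$\Delta_{m'}=W_{k',\omega'}$. Use the lower sign in \eqref{eq:GL} if $m$ and $m'$
have the same sign, counting $0$ as positive, and the upper sign otherwise. The
first equation of \eqref{eq:GL} then reads
\[
Q^2q^{2j}=1,\qquad\text{that is,}\qquad e^{2\pi\ii(\bl+\bt j)}=1,
\]
and it implies the second. If $j$ is a wall then it holds when $\eps=-j\tau$. So
Theorem~\ref{thm:GL}(i), applied over $R$ and over $\C$, gives (H1).

At $\tau=\eps=0$ the same calculation shows that the steps \eqref{eq:GL} starting
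from $W_m$ are given by the arrows out of $m$. So Theorem~\ref{thm:GL}(iii) gives
(H3). The case excluded there would require $t=\frac12$ and$\lambda\in\frac12+\Z$, and such a $\lambda$ is not admissible.

Next we have
\[
\omega^2+\omega^{-2}-q^{k'}-q^{-k'}
=-4\sin\pi\Big(\bl+\bt\,\frac{m+k'}2\Big)\,\sin\pi\Big(\bl+\bt\,\frac{m-k'}2\Big).
\]
The factor $\sin\pi(\bl+\bt j)$ is a unit times $\eps+j\tau$ if $j$ is a wall, and
is a unit otherwise. When $\lambda=m=0$ the two factors belong to one arrow, and
their product is a unit times its generator $\eps^2-j^2\tau^2$ in $R[[\eps^2]]$.
So Theorem~\ref{thm:GL}(ii) gives (H2). Finally (H4) follows from
Proposition~\ref{prop:graphs} and Theorem~\ref{thm:FF}(iii).
\end{proof}

\subsection{The main theorem}
An object of $(\cB/\tau)\md$ is a compatible family of finite dimensional modules
for the blob algebras of all ranks, with $q$ fixed and with $\lambda$ shifted by a
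nilpotent operator. The modules for the blob category $\cB_0$ itself form a full
subcategory, closed under submodules and quotients. For a component $\Gamma$ of
the blob graph, let $(\cB/\tau)\md_\Gamma$ consist of the modules whose simple
subquotients are labelled by $\Gamma$. We use the same letter for the component
$\{h_m\mid m\in\Gamma\}$ of the Virasoro graph.

\begin{thm}\label{thm:main}
Let $t$ satisfy \eqref{eq:t}, let $\lambda$ be admissible, and let $\Gamma$ be a
component of the blob graph. Then there is an equivalence of abelian categories
\[
(\cB/\tau)\md_\Gamma\ \simeq\ \Olog_\Gamma .
\]
It takes the cell module $W_m$ to the Verma module $M(h_m)$, and its simple head
to $L(h_m)$. It takes the natural automorphism $e^{2\pi\ii h(t,\bl)}\,\Omega^n$ to
$e^{2\pi\ii L_0}$. Every block of $\Olog$ arises in this way.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:graphs}, $\Gamma$ is a component of both graphs, with the
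same rings and maps, and every component of the Virasoro graph occurs. If
$t\notin\Q$ there is at most one wall, so $\Gamma$ has at most two vertices. If
$t$ is rational and $\Gamma$ has an arrow, then its weights are real, differ by
integers, and are at least $-(t-1)^2/4t$. In all cases $\Gamma\subseteq h_*+\N$
for some $h_*$.

By Propositions~\ref{prop:vir} and~\ref{prop:blobside} and
Theorem~\ref{thm:recon}, the indecomposable objects of $\cV$ and of $\cB$ labelled
by $\Gamma$ form the same $R$-linear category $\cG$. Neither has morphisms to or
from the other indecomposables. So both categories in the theorem are equivalent
to $(\cG/\tau)\md$. Theorem~\ref{thm:recon} also identifies the standard modules,
and hence their heads.

A natural endomorphism of the identity functor of $\cG$ is determined by its action
on the standard modules. By \eqref{eq:central}, $\Omega^n$ acts on $\Delta_m$ by
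\[
(Qv^m)^m=e^{\pi\ii(\bl m+\bt m^2/2)}
=e^{2\pi\ii(h(\bt,\bl+\bt m)-h(\bt,\bl))}.
\]
By \eqref{eq:subst}, $e^{2\pi\ii L_0}$ acts on the corresponding deformed Verma
module by $e^{2\pi\ii h(\bt,\bl+\bt m)}$. This proves the assertion about the
twist.
\end{proof}

For a single blob algebra we obtain the following.

\begin{cor}\label{cor:bn}
Let $\lambda$ be admissible. For each $n$ there is a fully faithful right exact
functor $b_n\md\to\Olog$ that takes $W_m(n)$ to $M(h_m)$ whenever $n-|m|\in2\N$.
\end{cor}
\begin{proof}
The globalisation functor $\cB_0(n,-)\otimes_{b_n}-$ is left adjoint to evaluation
at $n$, and its composite with this evaluation is the identity. So it is fully
faithful. Its image involves finitely many components, all of one parity, and we
compose with the equivalences of Theorem~\ref{thm:main}.

Every $k$ with $n-k\in2\N$ is a retract of $n$ in $\cB_0$. For $k>0$ this follows
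by straightening a zigzag. For $k=0$ it holds because the two loop weights
$\delta$ and $2\cos\pi\lambda$ are not both zero. The module $W_m$ has a
presentation by sums of the $\cB_0(k,-)$ with $|m|-k\in2\N$. It is therefore the
globalisation of $W_m(n)$.
\end{proof}

\section{Blocks: alcove geometry and logarithmic structure}\label{sect:blocks}

\subsection{The six blocks}
When $t$ is rational we write $t=p'/p$ in lowest terms, with $p,p'>0$. We call a
block \emph{regular} if it contains a minimal model weight $h_{r,s}(t)$, with
$0<r<p$ and $0<s<p'$.

\begin{thm}\label{thm:six}
As $t$ ranges over \eqref{eq:t}, the blocks of $\Olog$ fall into at most six
equivalence classes. The regular blocks form one class.
\end{thm}
\begin{proof}
The category $\cG/\tau$ is unchanged if we rescale $\tau$ or change the variable in
any $A_x$. So there is one class of components with one vertex, and one class with
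two vertices and a single arrow. In every other case $t=p'/p$ and the walls form a
coset of $p\Z$. A component is then an orbit of the group generated by the
reflections in the walls, folded by $m\mapsto-m$ if $\lambda=0$. By admissibility,
$0$ is a wall if and only if $\lambda=0$.

\textsc{Case 1}: $\lambda\ne0$ and the orbit is off the walls. Number the alcoves
consecutively by $x\in\Z$, with $0$ in alcove $0$, and let $j_0$ be the least
positive wall. The orbit has one point in each alcove. Put
$\xi=\eps+(j_0-p/2)\tau$ and $\sigma=-p\tau/2$. Then the graph is
\begin{equation}\label{eq:regular}
x\to x'\quad\text{whenever }x'-x\text{ is odd and }|x'|>|x|,\qquad
\text{with }\ \xi\mapsto\sigma(x+x').
\end{equation}

\textsc{Case 2}: $\lambda\ne0$ and the orbit is on the walls. Write $m=2pa$. Then
$a$ ranges over a coset $a_0+\Z$ with $2a_0\notin\Z$. There is an arrow $a\to a'$
whenever $|a'|>|a|$, and it sends $\eps$ to $-p\tau(a+a')$. After changing the signs
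of $a$ and $\eps$ if necessary, $0<a_0<\frac12$. The order on the vertices is then
independent of $a_0$, and a shift of $\eps$ removes $a_0$ from the maps.

\textsc{Case 3}: $\lambda=0$ and the orbit is off the walls. Represent the vertices
by $m=2pa$ with $a\in a_0+\Z$, where again $2a_0\notin\Z$. The arrows are
$2pa\to-2pa'$, for $|a'|>|a|$. In the variable $-\eps-2pa\tau$ at the vertex $a$,
this is the graph of Case~2.

\textsc{Case 4}: $\lambda=0$ and the orbit is on the walls. The vertices are $m=px$,
where $x\ge0$ ranges over the even or over the odd integers. After rescaling $\tau$
by $p$, each of these two graphs is independent of $t$.

In Case~1, admissibility shows that $s=-\lambda-t(j_0-p)$ satisfies $0<s<p'$. The
point $m=j_0-p+r$ of alcove $0$, where $0<r<p$, has $h_m=h_{r,s}(t)$. Every
minimal model weight arises so, on taking $\lambda$ admissible in $-s+t\Z$. Thus
Case~1 gives exactly the regular blocks. It is the only infinite case in which
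$\preceq$ is not a total order, and $\preceq$ is determined by the category: we have
$x\preceq y$ if and only if $\dim_\C$ is infinite for a Hom space at $(x,y)$ with
the same rank as that at $(x,x)$, the rank at $(y,z)$ being the number of common
predecessors. More simply, the number of irreducible components of
$\operatorname{Spec}(\cG/\tau)(y,y)$ is the number of $x\preceq y$, by
\eqref{eq:layer}. This takes the value $2$ at two objects in Case~1, and at only
one object in Cases 2--4. So no other block is equivalent to a regular one.
\end{proof}

\subsection{The regular block as a quiver with relations}
Fix a regular block, with least weight $h_{r,s}(t)$, and label its vertices as in
\eqref{eq:regular}. Then $x\preceq y$ means that $x=y$ or $|x|<|y|$. Reflecting in
the walls, we find that the vertex $x$ has weight $h(t,p'\nu_x)$, where
\[
\nu_x=\begin{cases}x+\mu_0&\text{if $x$ is even},\\ x+\mu_1&\text{if $x$ is odd},
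\end{cases}
\qquad \mu_0=\frac rp-\frac s{p'},\qquad \mu_1=1-\frac rp-\frac s{p'}.
\]
We have $|\mu_0|+|\mu_1|<1$ and $\mu_0\ne0$, so no $\nu_x$ is zero. Write
$\langle x\rangle=2x$ for $x\ne0$, and $\langle0\rangle=1$.

\begin{thm}\label{thm:quiver}
A regular block of $\Olog$ is equivalent to the category whose objects are the
following data:
\begin{enumerate}
\item[(a)] finite dimensional vector spaces $V_y$, for $y\in\Z$;
\item[(b)] linear maps $u_{zy}\colon V_y\to V_z$ and $d_{yz}\colon V_z\to V_y$,
whenever $|z|=|y|+1$;
\item[(c)] a nilpotent operator $\xi$ on each $V_y$, commuting with these maps.
\end{enumerate}
They are subject, for $|y|=|y'|=|z|-1=|w|-2$, to the relations
\begin{gather}
u_{wz}u_{zy}=u_{w,-z}u_{-z,y},\qquad d_{yz}d_{zw}=d_{y,-z}d_{-z,w},\label{eq:r1}\\
d_{y'z}u_{zy}=\delta_{y,y'}\langle y\rangle\,\xi
+\sum_{|x|=|y|-1}\frac{x-y-y'-z}{\langle x\rangle}\,u_{y'x}d_{xy}.\label{eq:r2}
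\end{gather}
The dimension of $V_y$ is the multiplicity of $L(h(t,p'\nu_y))$. The nilpotent part
of $L_0$ is
\begin{equation}\label{eq:L0}
\frac p2\Big(N+\frac{\xi^2}{2p'}\Big),\qquad\text{where }
N|_{V_y}=\nu_y\xi+\sum_{|x|=|y|-1}\frac{\nu_x-\nu_y}{\langle x\rangle}\,u_{yx}d_{xy}.
\end{equation}
The modules for the blob category $\cB_0$ are those with $\xi=0$.
\end{thm}

The proof is a calculation in $\bG=\cG/\tau$, and is given in Appendix~\ref{app}.
The quiver resembles the one found for finite dihedral groups in \cite{Sa}. We
check the theorem against the best known example.

\begin{eg}
Let $t=2/3$, so that $c=0$, and let $r=s=1$. Then $\mu_1=-\mu_0=\frac16$. The
vertices $0,-1,1,2,-2$ have weights $0,1,2,5,7$. Suppose that $V_0$ is spanned by
$\mathbf 1$, put $T=u_{10}\mathbf 1$, and let $T'\in V_1$ satisfy
$d_{01}T'=\mathbf 1$ and $\xi T'=\kappa T$. If $u_{z1}T'=0$, where $z=\pm2$, then
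\eqref{eq:r2} gives $2\kappa=2+z$. By \eqref{eq:L0} the nilpotent part of $L_0$ sends
$T'$ to $(\frac74\kappa-2)T$. This is $\frac32T$ for $z=2$ and $-2T$ for $z=-2$.

The operator $L_{-2}-\frac32L_{-1}^2$ gives a vector of norm $-5\eta+18\eta^2$ in
$M(\eta)$, and $\eta=-\xi/4+O(\xi^2)$ at the vertex $0$. If we normalise $u_{10}$
by this operator, its adjoint therefore acts on $T'$ as $\frac54d_{01}$. The
logarithmic coupling is the ratio of the two coefficients, namely
\[
\tfrac54\big/\tfrac32=\tfrac56\qquad\text{or}\qquad
\tfrac54\big/(-2)=-\tfrac58 .
\]
These are the two known values at $c=0$ \cite{GuL,MR}. The second has $\kappa=0$,
and is the one that occurs for a module of this blob category.
\end{eg}

\subsection{Jordan cells and the ordinary category $\cO$}
The identity functor of $\bG$ has three natural endomorphisms $\xi$, $\zeta$ and $N$,
whose components at $x$ are $\xi$, $(-1)^x\xi$ and $\nu_x\xi$. For $y\ne0$ and
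$i=0,1$ put
\[
F^i_y=\prod_{\substack{x\preceq y\\ x\equiv i\ (\mathrm{mod}\ 2)}}(N-\nu_x\xi),
\qquad
F_y=\frac{F_y^0+F_y^1}2+\zeta\,\frac{F_y^0-F_y^1}{2\xi}.
\]
The weights $x\preceq y$ are $2|y|$ consecutive integers. So $F_y$ is a homogeneous
polynomial of degree $|y|$, monic in $N$. The following lemma is proved in
Appendix~\ref{app}.

\begin{lem}\label{lem:ring}
For $y\ne0$ we have $\bG(y,y)=\C[[\xi,\zeta,N]]/(\xi^2-\zeta^2,F_y)$.
\end{lem}

\begin{thm}\label{thm:jordan}
In a regular block, the projective $\cB_0$-module with label $y$ corresponds to an
indecomposable Virasoro module with a filtration by the Verma modules labelled by
the $x\preceq y$, each occurring once. The largest Jordan cell of $L_0$ on this
module has size $|y|+1$.
\end{thm}
\begin{proof}
The projective module is $\cB(P_y,-)\otimes_A\C$. The layers of $\cB(P_y,-)$ are the
$\Delta_x$ with $x\preceq y$, and they are free over $A$. This gives the filtration,
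and settles the case $y=0$.

Let $k=|y|\ge1$. By Lemma~\ref{lem:ring} the endomorphism algebra of the module is
\[
\C[[\zeta,N]]/(\zeta^2,\ N^k-\beta\zeta N^{k-1}),\qquad
2\beta=\sum_{x\preceq y}(-1)^x\nu_x=k(\mu_0-\mu_1\pm1).
\]
Since $|\mu_0-\mu_1|<1$ we have $\beta\ne0$. Hence $N^k=\beta\zeta N^{k-1}\ne0$ and
$N^{k+1}=0$. By \eqref{eq:L0} the nilpotent part of $L_0$ is $pN/2$.
\end{proof}

The ordinary block $\cO_\Gamma=\cO\cap\Olog_\Gamma$ is obtained by setting the
element \eqref{eq:L0} to zero instead of $\xi$. For Kac--Moody algebras, a
non-critical block of category $\cO$ is determined by its Coxeter combinatorics
\cite{So,Fi}. The analogous statement for the Virasoro algebra is false.

\begin{thm}\label{thm:ordinary}
Two regular blocks of $\cO$, possibly of different central charges, are equivalent
if and only if they have the same values of both
\[
\Big|\frac rp-\frac s{p'}\Big|\qquad\text{and}\qquad
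\Big|1-\frac rp-\frac s{p'}\Big| .
\]
None of them is equivalent to a regular block of $\cB_0\md$.
\end{thm}
\begin{proof}
Put $a=(\xi+\zeta)/2$ and $b=(\xi-\zeta)/2$, and let $S=\C[[a,b]]/(ab)$, with
maximal ideal $\mathfrak m$. Let $k=|y|\ge1$, and substitute $N=-\xi^2/2p'$ in
Lemma~\ref{lem:ring}. We find that the projective cover with label $y$ in
$\cO_\Gamma$ has endomorphism algebra $S/I_y$, where $I_y$ is generated by
\[
\Pi^0_ya^k+\Pi^1_yb^k+(\text{terms in }\mathfrak m^{k+1}),\qquad
\Pi^i_y=\prod_{\substack{x\preceq y\\ x\equiv i\ (\mathrm{mod}\ 2)}}\nu_x\ne0 .
\]
Multiplying by $a$ and by $b$ shows that $I_y\supseteq\mathfrak m^{k+1}$, so the
higher terms may be dropped. Also $\dim S/I_y=2k$. For $y=0$ the endomorphism
algebra is $\C$.

A natural endomorphism of the identity functor is a family of elements of these
algebras. It commutes with the morphisms $u_{zy}$, which says that the family is
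compatible with the quotient maps. So the centre of $\cO_\Gamma$ is
$\varprojlim S/I_y=S$. In the same way, the centre of a regular block of $\cB_0\md$
is $\C[[\zeta,N]]/(\zeta^2)$. This is not reduced, and the last assertion follows.

An equivalence between two regular blocks of $\cO$ preserves $|y|$, by the
dimensions above. It induces an automorphism of $S$ that takes the pair
$\{I_k,I_{-k}\}$ for one block to the same pair for the other. To first order, an
automorphism of $S$ rescales $a$ and $b$ and possibly exchanges them. Hence
\[
\frac{\Pi^0_k/\Pi^1_k}{\Pi^0_{-k}/\Pi^1_{-k}}=\Big(\frac{\nu_k}{\nu_{-k}}\Big)^{\pm1}
\]
is an invariant of the block, up to inversion. For $k=1$ and $k=2$ we obtain
$(\mu_1+1)/(\mu_1-1)$ and $(\mu_0+2)/(\mu_0-2)$, up to inversion. These determine
$|\mu_1|$ and $|\mu_0|$.

Conversely, $\cO_\Gamma$ is the module category of $\bG/(N+\kappa\xi^2)$, where
$\kappa\ne0$. Rescaling $\xi$ and $\sigma$ together changes $\kappa$ to any other
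non-zero value. The graph \eqref{eq:regular} has the two automorphisms
\[
(x,\xi)\mapsto(-x,-\xi),\qquad
(x,\xi)\mapsto\big((-1)^xx,\ (-1)^{x+1}(\xi-2\sigma x)\big).
\]
Modulo $\sigma$ they fix $\xi^2$. Up to the sign of $N$, they replace $(\mu_0,\mu_1)$
by $(-\mu_0,-\mu_1)$ and by $(\mu_0,-\mu_1)$ respectively. So the block depends only
on $|\mu_0|$ and $|\mu_1|$.
\end{proof}

\begin{eg}
At $c=\frac12$ we have $p=4$ and $p'=3$. The blocks of the Ising weights $0$,
$\frac12$ and $\frac1{16}$ have invariants $(\frac1{12},\frac5{12})$,
$(\frac5{12},\frac1{12})$ and $(\frac16,\frac16)$. So they are pairwise inequivalent
in $\cO$, although they are all equivalent in $\Olog$.
\end{eg}

\section{Concluding remarks}

Theorem~\ref{thm:main} is an algebraic statement. We have not shown that lattice
operators converge to Virasoro generators, as conjectured in \cite{KS}. Nor have we
shown that adding a strand corresponds to fusion with a degenerate field, although
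the identity between the full twist and $e^{2\pi\ii L_0}$ suggests this.

At the central charges excluded by \eqref{eq:t}, some blocks have no least weight.
Proposition~\ref{prop:vir} and Theorem~\ref{thm:recon} still describe the modules
with eigenvalues in any set $h_*+\N$. We make no claim about a blob algebra in that
case.

Finally, our argument does not settle the corresponding question for the symplectic
blob algebra. The fourth family of homomorphisms in \cite{GMP} exists at a root of
unity for generic boundary parameters. So many cell modules are linked along a single
divisor, which the definition of a linkage graph does not allow. It would be
interesting to find a Lie theoretic category with the same feature.

\appendix
\section{Details of the proofs of Theorem~\ref{thm:quiver} and Lemma~\ref{lem:ring}}
\label{app}

Throughout, $\cG$ is the category of the graph \eqref{eq:regular}. For $x\preceq y$
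there are $|y|-|x|$ arrows from $x$ to weights $\preceq y$. So we may take
$\alpha_{xy}$ to be homogeneous of degree $|y|-|x|$ in $\xi$ and $\sigma$, and
congruent to $\xi^{|y|-|x|}$ modulo $\sigma$. By \eqref{eq:layer}, it follows that
$\bG(y,z)$ embeds in $\prod_{x\preceq y,z}\C[[\xi]]$, with layers
\begin{equation}\label{eq:barlayer}
\xi^{|y|-|x|}\,\C[[\xi]]\qquad(x\preceq y,z).
\end{equation}
Thus identities in $\bG$ may be checked one component at a time.

The three families with components $\xi$, $(-1)^x(\xi-2\sigma x)$ and
$x\xi-\sigma x^2$ satisfy the condition attached to every arrow. They define natural
endomorphisms of the identity functor of $\cG$. Their reductions modulo $\sigma$ span
the same space as $\xi$, $\zeta$ and $N$.

\subsection{Proof of Theorem~\ref{thm:quiver}}
Let $|z|=|y|+1$. Define $u_{zy}\in\cG(y,z)$ to have component $1$ at every
$x\preceq y$. If $y=0$, define $d_{0z}\in\cG(z,0)$ to have component $\xi-\sigma z$ at
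$0$. If $y\ne0$, define $d_{yz}\in\cG(z,y)$ to have, at $x\preceq z$, the component
\[
\begin{cases}(x+y)\big(\xi-\sigma(x+z)\big)&\text{if }x\equiv y\pmod2,\\
(x-z)\big(\xi-\sigma(x-y)\big)&\text{otherwise.}\end{cases}
\]
This vanishes at $x=z$ and at $x=-y$, as it must. On an arrow joining $x\equiv y$ to
$x'\not\equiv y$, both components become $\sigma(x+y)(x'-z)$. So $d_{yz}$ is a
morphism.

Now put $\sigma=0$. We write $(f;g)$ for the family that has component $f$ when
$x\equiv y$ and component $g$ otherwise. The first relation in \eqref{eq:r1} is
clear. For $y\ne0$, both sides of the second are $\xi^2\big((x+y)(x-w);\,x^2-z^2\big)$.
For $y=0$ both have component $-w\xi^2$ at $0$.

Consider \eqref{eq:r2} when $|y|\ge2$, and write $x_1$ for the summation index. We
have
\[
d_{y'z}u_{zy}=\xi\,(x+y';\,x-z),\qquad u_{y'x_1}d_{x_1y}=\xi\,(x-y;\,x+x_1).
\]
For any scalar $\gamma$, summing over the two values of $x_1$ gives
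\begin{equation}\label{eq:sum}
\sum_{|x_1|=|y|-1}\frac{x_1+\gamma}{2x_1}\,u_{y'x_1}d_{x_1y}=\xi\,(x-y;\,x+\gamma).
\end{equation}
Taking $\gamma=-y-y'-z$ and adding $(y+y')\xi$ gives \eqref{eq:r2}. When $|y|=1$, both
sides of \eqref{eq:r2} have components $(y+y')\xi$ at $y$ and $-z\xi$ at $0$. When
$y=0$ both sides are $\xi$.

Let $\mathcal F$ be the $\C[[\xi]]$-linear category defined by these generators and
relations. By \eqref{eq:r2}, every path in $\mathcal F$ is a combination of paths that
first descend and then ascend. By \eqref{eq:r1}, two descending paths with the same
ends are equal, and so are two ascending paths. Hence $\mathcal F(y,z)$ is spanned by
one path through each $x\preceq y,z$. The image of this path in $\bG$ is supported on
the weights $\preceq x$, and its component at $x$ is a non-zero multiple of
$\xi^{|y|-|x|}$. By \eqref{eq:barlayer} these images form a basis of $\bG(y,z)$. So
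$\mathcal F\cong\bG$, and the equivalence follows from the proof of
Theorem~\ref{thm:main}.

Modulo $\tau$ we have $\xi=\eps$, so the $\cB_0$-modules are those killed by $\xi$. By
\eqref{eq:subst}, the nilpotent part of $L_0$ has component
\[
h(t,p'\nu_x+\xi)-h(t,p'\nu_x)=\frac p2\Big(\nu_x\xi+\frac{\xi^2}{2p'}\Big)
\]
at $x$. For $|y|\ge2$, the formula for $N$ in \eqref{eq:L0} follows from \eqref{eq:sum}
with $\gamma=\nu_{x_1}-x_1-\nu_y$, which does not depend on the sign of $x_1$. For
$|y|\le1$ it is immediate. \qed

\subsection{Proof of Lemma~\ref{lem:ring}}
Let $k=|y|$, and give $\xi$, $\zeta$, $\sigma$ and $N$ degree one. The conditions
defining $\cG(y,y)$ are homogeneous, so $\bG(y,y)$ is the completion of a graded
algebra. By \eqref{eq:barlayer} its Hilbert series is
\[
\frac{1+2T+\dots+2T^{k-1}+T^k}{1-T}=\frac{(1+T)(1+T+\dots+T^{k-1})}{1-T}.
\]
Both $\xi^2-\zeta^2$ and $F_y$ vanish at every $x\preceq y$. So there is a graded
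homomorphism from $Z=\C[\xi,\zeta,N]/(\xi^2-\zeta^2,F_y)$ to $\bG(y,y)$. The ring $Z$ is
free over $\C[\xi]$, with basis the $\zeta^iN^j$ for $i<2$ and $j<k$. It therefore has
the same Hilbert series.

The $2k$ pairs $((-1)^x,\nu_x)$, for $x\preceq y$, are distinct. So after inverting
$\xi$, the ring $Z$ maps onto $\prod_{x\preceq y}\C[\xi^{\pm1}]$, and this map is an
isomorphism since the ranks agree. Thus $Z\to\bG(y,y)$ is injective. By the equality of
Hilbert series it is an isomorphism after completion. \qed

\end{document}
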